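\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\Alc}{\mathcal A}
\newcommand{\Th}{\textsl{Th}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vp}{\varpi}
\newcommand{\vt}{\vartheta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{\textsc{A Module for Thompson Moonshine\\ in Characteristic Three}}
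\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Thompson group has two moonshine modules in weight one-half, both known only through their characters. Duncan, Harvey and Rayhaun proposed that the two are lifts of a single vertex algebraic object, defined in characteristic three, on which the group acts manifestly. We construct such an object. It is a supermodule, with ten summands, for the tensor product of the level three affine vertex operator algebra of type $E_8$ and the $(3,11)$ Virasoro minimal model. It is defined over $\ZZ[\frac1{22}]$, and its reduction modulo three admits an action of $E_8(3)$. We prove that the graded Brauer characters of the Thompson subgroup recover both families of McKay--Thompson series on all $3$-regular classes, up to the scalar factors and the theta series that distinguish these families from each other. In particular, Thompson moonshine in characteristic three is the restriction of a moonshine for $E_8(3)$. We also explain the optimality of these series in terms of the $E_8$ sphere packing.
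\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

An instance of moonshine is usually considered to be explained once its modular forms have been recovered as graded traces on an algebraic structure that visibly admits the group in question. For the moonshine of the Thompson group $\Th$ in weight one-half no such structure has been available. In this work we construct one in characteristic $3$, where Duncan, Harvey and Rayhaun \cite{DHR} suggested that it should be sought.

\subsection{Weight One-Half}

The story starts with the weakly holomorphic modular form
\begin{gather}
f_3(\tau)=q^{-3}-248q+26752q^4-85995q^5+1707264q^8-\dots\qquad(q=\ex(\tau))
\end{gather}
of weight $\frac12$, whose coefficients are twisted traces of singular moduli \cite{Zag}. Put $\theta(\tau):=\sum_nq^{n^2}$. Harvey and Rayhaun \cite{HR} conjectured that $2f_3+248\theta$ is the graded superdimension of a $\Th$-module $\breve W^{(-3,1)}$, and they specified its McKay--Thompson series $\breve F^{(-3,1)}_g$ as Rademacher sums. Griffin and Mertens \cite{GM} proved this by verifying congruences between the series and estimating their coefficients. The phenomenon was later recognized as the first case of penumbral moonshine \cite{pmo}.

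A proof by congruences does not construct the module, or say why $\Th$ should act. The Borcherds product of $f_3$ is $j^{1/3}$, and generalized monstrous moonshine equips $j^{1/3}$ with an action of $\Th$. But as is stressed in \cite{HR}, this only accounts for the coefficients of $q^D$ with $D$ a square.

\subsection{Characteristic Three}\label{sec:int-chr}

A second virtual $\Th$-module $\breve W_{\rm 3C}$, with graded dimension $3f_3$, is shown to exist in \cite{DHR}. Its McKay--Thompson series are related to the previous ones by
\begin{gather}\label{eqn:DHR}
3\breve F^{(-3,1)}_g=2\breve F_{{\rm 3C},g}+3\tr(g|{\bf 248})\theta
\end{gather}
when $g$ is $3$-regular (i.e.\ has order prime to $3$), but not in general. This led the authors of op.\ cit.\ to suggest, in their \S~1.8, that both modules are lifts of one vertex algebraic object which is defined in characteristic $3$ and has manifest $\Th$ symmetry. They single out the structure behind these modules as the most important question raised by their work.

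In weight zero there is a precedent. Thompson and Smith \cite{Tho,Smi} constructed $\Th$ as a subgroup of $E_8(3)$. Griess and Lam \cite{GL} proved that the vertex algebra which modular moonshine \cite{BR} attaches to the class 3C of the monster is the level one vertex algebra of type $E_8$ over $\FF_3$. We will see that weight one-half is governed by level three.

\subsection{The Module}\label{sec:int-mod}

The affine Lie algebra of type $E_8$ has five irreducible integrable highest weight modules of level $3$. We label them $X_a=X_{11-a}$, for $1\le a\le10$, as in Table \ref{tab:W}. Thus $X_1$ is a vertex operator algebra (VOA) of central charge $\frac{248}{11}$. The $(3,11)$ Virasoro minimal model has central charge $-\frac{117}{11}$. It has ten irreducible modules $M_s$, for $1\le s\le10$, with conformal weights $\frac1{44}(s-1)(3s-19)$.

Let $s(a)\in\{1,\dots,10\}$ be the residue of $2a$ modulo $11$, and let $\Pi$ denote parity reversal. We consider the VOA $U:=X_1\otimes M_1$, of central charge $c_U=\frac{131}{11}$, and its supermodules
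\begin{gather}\label{eqn:W}
\WW_1:=\bigoplus_{a=1}^{5}\Pi^{a-1}X_a\otimes M_{s(a)},\qquad
\WW_0:=\bigoplus_{a=6}^{10}\Pi^{a-1}X_a\otimes M_{s(a)}.
\end{gather}
(The subscript on $\WW$ indexes a component of a vector-valued modular form. It is not the parity.)

\begin{table}[ht]
\centering\small
\caption{The ten summands. Here $\lambda_a$ is the highest weight of the top of $X_a$, and $h_a$ is its conformal weight. The last row gives the least $D$ for which the summand contributes to (\ref{eqn:WD}).}\label{tab:W}
\medskip
\begin{tabular}{c|ccccc|ccccc}\toprule
$a$&1&2&3&4&5&6&7&8&9&10\\\midrule
$\lambda_a$&$0$&$\vp_2$&$\vp_7$&$\vp_8$&$\vp_1$&$\vp_1$&$\vp_8$&$\vp_7$&$\vp_2$&$0$\\
dimension&1&147250&30380&248&3875&3875&248&30380&147250&1\\
$11h_a$&0&24&20&10&16&16&10&20&24&0\\
$s(a)$&2&4&6&8&10&1&3&5&7&9\\
least $D$&$-3$&5&5&5&13&4&0&4&8&4\\\bottomrule
\end{tabular}
\end{table}

These objects may be reduced modulo $3$, and then $E_8(3)$ acts on them compatibly with the vertex operators (see Proposition \ref{pro:forms}). So $\Th$ acts too. For $3$-regular $g$ set
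\begin{gather}\label{eqn:Fg}
F_{g,r}(\tau):=\eta(\tau)\str\left(gq^{L(0)-c_U/24}\,\middle|\,\WW_{r,\FF_3}\right),\qquad
\breve F_g(\tau):=F_{g,0}(4\tau)+F_{g,1}(4\tau),
\end{gather}
where $\str$ denotes the Brauer supercharacter and $\eta$ is the Dedekind eta function. Our main result (see Theorem \ref{thm:main}) is that
\begin{gather}\label{eqn:main}
\breve F^{(-3,1)}_g=2\breve F_g-\tr(g|{\bf 248})\theta,\qquad
\breve F_{{\rm 3C},g}=3\breve F_g-3\tr(g|{\bf 248})\theta
\end{gather}
for all $3$-regular $g\in\Th$. Thus (\ref{eqn:W}) is an object of the kind proposed in \cite{DHR}. Scalar factors and theta series must appear in any such statement, on account of (\ref{eqn:DHR}).

A consequence is that every coefficient of $f_3$, at square exponents or not, is the dimension of a natural virtual module for $E_8$. For example,
\begin{gather}
-85995=3875+27000+30380-147250.
\end{gather}
The pairing and the signs in (\ref{eqn:W}) are not fitted to the data. Up to scale there is only one way to combine the level $3$ characters, with coefficients that are holomorphic at infinity, into a form of the required type (see Theorem \ref{thm:jac}).

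\subsection{Optimality}

In weight one-half the role of the genus zero property is played by optimality \cite{pmo}. This is the condition that the vector-valued series attached to an element of order $N$ grows only at the infinite cusp of $\Gamma_0(N)$. For the Rademacher sums of \cite{HR} it holds by definition. Here it has a geometric cause.

A semisimple element of $E_8$ determines a torsion point in the quotient of $\RR^8$ by the root lattice. We show that its series is bounded at the other cusps if the non-zero multiples of this point avoid certain open balls (see Theorem \ref{thm:opt}). The largest of these are the balls of the $E_8$ sphere packing. The elements of $\Th$ meet this requirement, and those of class 4A lie at points where the packing is just touched. We also find that the primes dividing $|\Th|$ are exactly the prime orders of rational torsion points with optimal series (see Proposition \ref{pro:primes}).

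\subsection{Precedents and Limits}

Graded supertraces on vertex algebra modules have been used to realize several cases of umbral moonshine (see e.g.\ \cite{DH,DO}). We are not aware of an earlier realization of this kind for Thompson moonshine. Bilinear pairings between the characters of two rational VOAs are studied in connection with sporadic groups in \cite{BHLLR}, where a VOA of central charge $\frac{248}{11}$ is attached to $\Th$. The principle that growth at cusps is controlled by the ground states of twisted sectors is due to Tuite \cite{Tui}, and Theorem \ref{thm:opt} is an instance of it.

We do not solve the module problem in characteristic zero. The group $\Th$ does not embed in $E_8(\CC)$, and our construction assigns no series to its $3$-singular classes, which is where the two known modules part ways. Also, even and odd vectors occur together in $\WW_r$, so we do not explain the positivity proved in \cite{GM}.

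\subsection{Overview}

We list notation in \S~\ref{sec:not}, and review modular forms, torsion points and characters in \S~\ref{sec:pre}. Our results are in \S~\ref{sec:res}. We construct integral forms in \S~\ref{sec:res-int}, prove modularity in \S~\ref{sec:res-mod}, and locate the poles in \S~\ref{sec:res-pol}. The main theorem is proved in \S~\ref{sec:res-mns}, and prime orders are considered in \S~\ref{sec:res-pri}. We close with some open problems in \S~\ref{sec:sum}. None of our arguments requires a computer.

\section{Notation}\label{sec:not}

\begin{small}
\begin{list}{}{\itemsep -1pt \labelwidth 14ex \leftmargin 16ex}
\item[${\bf 248}$] The irreducible module of this dimension, for $E_8$ or for $\Th$. Other bold numerals denote irreducible modules for $E_8$.
\item[$\Alc$] The closed fundamental alcove. See \S~\ref{sec:pre-tor}.
\item[$\ex(x)$] We set $\ex(x):=e^{2\pi ix}$.
\item[$\breve f$] The function $f_0(4\tau)+f_1(4\tau)$, for $f=(f_0,f_1)$.
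\item[$\kappa(v)$] A residue attached to a torsion point. See (\ref{eqn:kappa}).
\item[$\nu_g$, $N_g^*$] The multiplier data of $g\in\Th$. See \S~\ref{sec:pre-mod}.
\item[$\vp_i$, $\rho$] The fundamental weights of $E_8$ in Bourbaki's numbering, and their sum.
\item[$\Phi$, $\Phi^v$] The Jacobi form (\ref{eqn:Phi}), and its value at $z=v$.
\item[$Q$] The $E_8$ root lattice. We write $x^2=(x,x)$, and roots satisfy $\alpha^2=2$.
\item[$S$, $T$] The matrices $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item[$\theta^0$, $\vt_{a,r}$] Unary theta series. See \S~\ref{sec:pre-mod} and (\ref{eqn:vt}).
\item[$\chi_a$] The character of $X_a$. See \S~\ref{sec:pre-chr}.
\end{list}
\end{small}

\section{Preliminaries}\label{sec:pre}

\subsection{Modular Forms}\label{sec:pre-mod}

Let $\theta^0=(\theta^0_0,\theta^0_1)$, where $\theta^0_r(\tau):=\sum_{n\equiv r\,(2)}q^{n^2/4}$. Then
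\begin{gather}\label{eqn:theta0}
\theta^0_r(\tau+1)=\ex(\tfrac r4)\theta^0_r(\tau),\qquad
\theta^0_r(-\tfrac1\tau)=\sqrt{\tfrac{\tau}{2i}}\sum_{r'=0}^1(-1)^{rr'}\theta^0_{r'}(\tau).
\end{gather}
For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ write $\theta^0(\gamma\tau)=J(\gamma,\tau)\theta^0(\tau)$, where $J(\gamma,\tau)$ is $\sqrt{c\tau+d}$ times a constant matrix. The rule $(f|\gamma)(\tau):=J(\gamma,\tau)^{-1}f(\gamma\tau)$ defines an action of $\SL_2(\ZZ)$ on holomorphic functions $f:\HH\to\CC^2$. We say that $f$ is \emph{optimal of level $N$ with multiplier $\nu\in\QQ/\ZZ$} if
\begin{enumerate}\itemsep 0pt
\item $f|\gamma=\ex(\nu\frac{cd}N)f$ for $\gamma\in\Gamma_0(N)$,
\item $f=(0,q^{-3/4})+O(1)$ as $\Im(\tau)\to\infty$, and
\item $f|\gamma=O(1)$ as $\Im(\tau)\to\infty$ for $\gamma\notin\Gamma_0(N)$.
\end{enumerate}

The $3$-regular classes of $\Th$ are 1A, 2A, 4AB, 5A, 7A, 8AB, 10A, 13A, 14A, 19A, 20A, 28A and 31AB \cite{atlas}. For $g$ in one of these, let $F^{(-3,1)}_g$ be the vector-valued counterpart of $\breve F^{(-3,1)}_g$. We require two facts about it (see \cite[Theorem 1.2]{GM} and \cite[\S~A.1]{DHR}). First, $\frac12F^{(-3,1)}_g$ is optimal of level $o(g)$ with multiplier
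\begin{gather}\label{eqn:nu}
\nu_g:=\begin{cases}\frac12&\text{for 4B, 8A and 20A,}\\ \frac34&\text{for 8B,}\\0&\text{otherwise.}\end{cases}
\end{gather}
(The symbol $N|h_v$ of \cite{DHR} corresponds to $\nu=\frac vh$, by the convention of \S~3.4 of op.\ cit.) Second,
\begin{gather}\label{eqn:HRlow}
\breve F^{(-3,1)}_g(\tau)=2q^{-3}+\tr(g|{\bf 248})+O(q^4).
\end{gather}
We write $N^*_g$ for the product of $o(g)$ and the denominator of $\nu_g$. Note that $N_g^*\le40$, and that $\tr(g|{\bf 248})=0$ whenever $\nu_g\ne0$.

We also use the theorem of Serre and Stark \cite{SS}. The holomorphic forms of weight $\frac12$ for $\Gamma_1(4M)$ have a basis consisting of the series $\sum_n\psi(n)q^{tn^2}$, where $\psi$ is an even primitive Dirichlet character and $t\operatorname{cond}(\psi)^2$ divides $M$. Those with $\psi$ the character of $\QQ(\sqrt t)$ span the forms for $\Gamma_0(4M)$. For $M<125$ the latter are just the $\theta(k^2\tau)$ with $k^2|M$.

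\subsection{Torsion Points}\label{sec:pre-tor}

The Weyl group of $E_8$ is $\Aut(Q)$, and it contains $-1$. The highest root is $\vp_8$. We have $\rho^2=620$ and $(\rho,\vp_8)=29$, and $\sum_{\alpha>0}(\alpha,x)^2=30x^2$.

Call two points of $Q\otimes\RR$ \emph{equivalent} if they lie in one orbit of $Q\rtimes\Aut(Q)$. Each point is equivalent to a unique point of the alcove
\begin{gather}
\Alc:=\{w\mid w\text{ is dominant and }(w,\vp_8)\le1\}.
\end{gather}
As for any reflection group, if $x$ and $x'$ are equivalent to $w\in\Alc$ and $w'\in\Alc$, respectively, then
\begin{gather}\label{eqn:dist}
(x-x')^2\ge(w-w')^2.
\end{gather}

Say that $v\in Q\otimes\QQ$ has \emph{order} $N$ if its image modulo $Q$ does. Call $v$ \emph{rational} if $dv$ is equivalent to $v$ for every $d$ prime to $N$. The residue
\begin{gather}\label{eqn:kappa}
\kappa(v):=\tfrac12(Nv)^2\bmod N
\end{gather}
depends only on the equivalence class of $v$. It satisfies $\kappa(dv)=d^2\kappa(v)$ for $d$ prime to $N$, and $\kappa(\frac NMv)\equiv\kappa(v)\bmod M$ for $M|N$. Choosing $d\equiv2\bmod M$ we see that
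\begin{gather}\label{eqn:kappaodd}
\kappa(v)\equiv0\bmod M\quad\text{if $v$ is rational, $M|N$ and $\gcd(M,6)=1$.}
\end{gather}

A point $w\in\Alc$ of order $N$ is described by its Kac coordinates \cite[\S~8.6]{Kac}. These are the coprime non-negative integers $s_0,\dots,s_8$ such that $Nw=\sum_{i\ge1}s_i\vp_i$ and
\begin{gather}\label{eqn:kac}
s_0+2s_1+3s_2+4s_3+6s_4+5s_5+4s_6+3s_7+2s_8=N.
\end{gather}
The extended Dynkin diagram is the chain $1,3,4,5,6,7,8,0$ with node $2$ attached to node $4$. The nodes with $s_i=0$ form the Dynkin diagram of the centralizer of $\ex(w)$.

Let $k$ be a finite field of characteristic $p$, and fix an embedding $\bar k^\times\to\CC^\times$. A $p$-regular $g\in E_8(k)$ is conjugate over $\bar k$ to an element of the torus $Q\otimes\bar k^\times$. So it determines a point $w(g)\in\Alc$ of order $o(g)$, and $w(g^d)$ is equivalent to $dw(g)$. The Brauer character of $g$ on a module for the algebraic group is the value at $w(g)$ of its formal character $\sum_\lambda m_\lambda\ex((\lambda,z))$.

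We fix the embedding $\Th<E_8(3)$ of \cite{Tho,Smi}. The Lie algebra of $E_8(3)$ is then a reduction modulo $3$ of the $\Th$-module ${\bf 248}$.

\subsection{Characters}\label{sec:pre-chr}

For $z\in Q\otimes\CC$ set $\chi_a(\tau,z):=\tr(\ex(z)q^{L(0)-31/33}|X_a)$. The following facts are due to Kac and Peterson (see \cite[Chapters 12--13]{Kac}). The $\chi_a$ converge absolutely and are $\Aut(Q)$-invariant, and those with $a$ odd are linearly independent as functions of $z$. For $\lambda,\mu\in Q$ we have
\begin{gather}\label{eqn:ell}
\chi_a(\tau,z+\lambda\tau+\mu)=\ex\left(-\tfrac32\lambda^2\tau-3(\lambda,z)\right)\chi_a(\tau,z).
\end{gather}
There is also a representation $\pi$ of $\SL_2(\ZZ)$ such that $\chi=(\chi_1,\chi_3,\chi_5,\chi_7,\chi_9)$ satisfies
\begin{gather}\label{eqn:pi}
\chi\left(\gamma\tau,\frac z{c\tau+d}\right)=\ex\left(\frac{3cz^2}{2(c\tau+d)}\right)\pi(\gamma)\chi(\tau,z).
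\end{gather}
The matrix $\pi(S)$ is symmetric, and its first row is positive.

The representation $\pi$ is trivial on $\Gamma(33)$. Indeed, the Weyl--Kac numerators are combinations of theta functions of $\sqrt{33}\,Q$, and the denominator transforms by a character of order $3$. From Table \ref{tab:W} we find that
\begin{gather}\label{eqn:piT}
\pi(T)=\operatorname{diag}\ex\left(h_a-\tfrac{31}{33}\right)=\operatorname{diag}\ex\left(\tfrac13-\tfrac{3a^2}{11}\right).
\end{gather}

For $a$ modulo $11$ and $r\in\{0,1\}$ define
\begin{gather}\label{eqn:vt}
\vt_{a,r}(\tau):=\sum_{\substack{n\equiv r\,(2)\\ n\equiv6a\,(11)}}\left(\frac n3\right)q^{n^2/132},
\end{gather}
so that $\vt_{-a,r}=-\vt_{a,r}$. The characters of the $M_s$ are given by (see e.g.\ \cite{IK})
\begin{gather}\label{eqn:vir}
\eta(\tau)\ch M_s=\sum_{k\in\ZZ}\left(q^{(66k+3s-11)^2/132}-q^{(66k+3s+11)^2/132}\right).
\end{gather}
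Thus $\eta\ch M_{s(a)}$ is $\vt_{a,1}$ for $a\le5$, and is $\vt_{a,0}$ for $a\ge6$.

\section{Results}\label{sec:res}

\subsection{Integral Forms}\label{sec:res-int}

We first make sense of (\ref{eqn:W}) in positive characteristic. The Sugawara formula has a denominator divisible by $3$, so a little care is needed in order to retain the conformal vector. Put $R:=\ZZ[\frac1{22}]$.

\begin{pro}\label{pro:forms}
There is a graded $R$-form $U_R$ of the vertex algebra $U$ that contains the conformal vector, and there are graded $R$-forms $\WW_{r,R}$ of the $\WW_r$ that are supermodules for $U_R$, with the following property. For any field $k$ in which $22\neq0$, the group $E_8(k)$ acts on $U_k:=U_R\otimes k$ by VOA automorphisms, and acts compatibly on $\WW_{r,k}:=\WW_{r,R}\otimes k$, preserving degree and parity.
\end{pro}

\begin{proof}
Let the $x_\alpha$ be the root vectors of a Chevalley basis. Let $P_a\subset X_a$ be the lattice generated from a highest weight vector by the divided powers $x_\alpha(n)^j/j!$. It is a graded $\ZZ$-form of $X_a$, and it is spanned by the images of its top component under products of modes of the vectors $u_{\alpha,j}:=x_\alpha(-1)^j{\bf 1}/j!$ (see \cite{Gar} and \cite[\S~3]{McR}).

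Each $u_{\alpha,j}$ is primary, so the commutator of a Sugawara operator $L(m)$ with a mode of $u_{\alpha,j}$ is an integer multiple of another such mode. Since $h_a\in R$, it follows that $L(m)$ preserves $RP_a$ for $m\ge0$.

Let $X_{a,R}$ be the $R$-span of the spaces $L(-n_1)\cdots L(-n_l)P_a$, for $l\ge0$ and $n_i>0$. It lies between $P_a$ and $\QQ P_a$, and is finitely generated in each degree, so it is an $R$-form. It is stable under the modes of the $u_{\alpha,j}$ by the commutation rule above. It is also stable under every $L(m)$, because the central terms of the Virasoro relations lie in $R$. Hence $X_{1,R}$ is the vertex $R$-algebra generated by the $u_{\alpha,j}$ and the conformal vector, and each $X_{a,R}$ is a module for it.

Similarly, let $M_{s,R}$ be the $R$-span of the images of a highest weight vector under products of Virasoro modes. The central terms and the conformal weights again lie in $R$. So $M_{s,R}$ is an $R$-form of $M_s$, and is a module for $M_{1,R}$. We obtain $U_R$ and $\WW_{r,R}$ by taking tensor products and sums.

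The operators $x_\alpha(0)^j/j!$ preserve $P_a$ and commute with the $L(m)$. So the graded pieces of $X_{a,R}$ are admissible lattices, and thus are modules for the Chevalley group scheme. We let this group act trivially on the $M_{s,R}$. Finally, $E_8(k)$ is generated by the root elements $\sum_jt^jx_\alpha(0)^j/j!$. These fix the conformal vector, and they respect vertex operators because $x_\alpha(0)$ is a derivation.
\end{proof}

The spaces $\WW_{r,k}$ inherit the grading by $L(0)$-eigenvalues from characteristic zero, and this is the grading used in (\ref{eqn:Fg}). Now define $\Phi=(\Phi_0,\Phi_1)$ by
\begin{gather}\label{eqn:Phi}
\Phi_r(\tau,z):=\eta(\tau)\str\left(\ex(z)q^{L(0)-c_U/24}\,\middle|\,\WW_r\right)=\sum_{a\text{ odd}}\vt_{a,r}(\tau)\chi_a(\tau,z).
\end{gather}
The second equality follows from (\ref{eqn:vir}), since $(-1)^{a-1}\vt_{a,r}\chi_a$ is unchanged under $a\mapsto11-a$. Write $\Phi^v(\tau):=\Phi(\tau,v)$. By \S~\ref{sec:pre-tor}, the series (\ref{eqn:Fg}) satisfy
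\begin{gather}\label{eqn:FgPhi}
F_g=\Phi^{w(g)}
\end{gather}
for all $3$-regular $g\in E_8(3)$.

\subsection{Modularity}\label{sec:res-mod}

\begin{thm}[The level three Jacobi form]\label{thm:jac}
For $\gamma\in\SL_2(\ZZ)$ we have
\begin{gather}\label{eqn:jac}
\Phi\left(\gamma\tau,\frac z{c\tau+d}\right)=\ex\left(\frac{3cz^2}{2(c\tau+d)}\right)J(\gamma,\tau)\Phi(\tau,z).
\end{gather}
Conversely, suppose that $\Psi_r=\sum_{a\text{ odd}}b_{a,r}(\tau)\chi_a$ defines a solution to (\ref{eqn:jac}), where the $b_{a,r}$ are holomorphic on $\HH$ and bounded as $\Im(\tau)\to\infty$. Then $\Psi$ is a constant multiple of $\Phi$.
\end{thm}

\begin{proof}
We start with the theta series. Since $\frac1{132}=\frac14-\frac13+\frac1{11}$ we have
\begin{gather}\label{eqn:vtT}
\vt_{a,r}(\tau+1)=\ex\left(\tfrac r4-\tfrac13+\tfrac{3a^2}{11}\right)\vt_{a,r}(\tau).
\end{gather}
The series $t_n(\tau):=\sum_{l\equiv n\,(66)}q^{l^2/132}$ satisfy $t_n(-\frac1\tau)=\sqrt{\frac\tau{66i}}\sum_{m\,(66)}\ex(-\frac{nm}{66})t_m(\tau)$. If $n\equiv6a$ and $m\equiv6b$ modulo $11$ then
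\[
\ex\left(-\tfrac{nm}{66}\right)=(-1)^{nm}\ex\left(-\tfrac{nm}3\right)\ex\left(\tfrac{5ab}{11}\right).
\]
We sum over $n$ modulo $3$ using $\sum_n(\frac n3)\ex(-\frac{nm}3)=-i\sqrt3(\frac m3)$. We then combine $b$ with $-b$, noting that $\ex(\frac{5ab}{11})-\ex(-\frac{5ab}{11})=2i\sin\frac{\pi ab}{11}$ when $ab$ is odd. For $a$ odd the result is
\begin{gather}\label{eqn:vtS}
\vt_{a,r}(-\tfrac1\tau)=\sqrt{\tfrac\tau{2i}}\sum_{r'=0}^1(-1)^{rr'}\sum_{b\text{ odd}}\Sigma_{ab}\vt_{b,r'}(\tau),\qquad\Sigma_{ab}:=\tfrac2{\sqrt{11}}\sin\tfrac{\pi ab}{11}.
\end{gather}
The matrix $\Sigma$ is symmetric and orthogonal. It has no zero entries, and its first row is positive.

Comparing with (\ref{eqn:theta0}) we see that $(\vt_{a,r})$ transforms by $J\otimes\sigma$, where $\sigma(S)=\Sigma$ and $\sigma(T)=\overline{\pi(T)}$. Here $\sigma$ is a constituent of the Weil representation of a quadratic form on $\ZZ/33\ZZ$, so it is unitary, and trivial on $\Gamma(33)$. In view of (\ref{eqn:pi}) and (\ref{eqn:Phi}), we obtain (\ref{eqn:jac}) once we show that $\pi(S)=\Sigma$.

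Both $\pi$ and $\bar\sigma$ are representations of $\SL_2(\FF_3)\times\SL_2(\FF_{11})$, and they agree on $T$. The first factor is normally generated by $T^{11}$, which acts as a scalar by (\ref{eqn:piT}). So this factor acts by the same linear character in both. The second factor acts non-trivially. It has just two non-trivial representations of dimension $5$, and these are distinguished by the eigenvalues of $T$. Hence $\pi$ and $\bar\sigma$ are isomorphic. An isomorphism is diagonal, since $\pi(T)$ has distinct eigenvalues, so $\pi(S)_{ab}=d_a\Sigma_{ab}d_b^{-1}$ for some constants $d_a$. The symmetry of $\pi(S)$ forces $d_a=\pm d_1$, and the positivity of its first row forces $d_a=d_1$. This proves (\ref{eqn:jac}).

For the converse, the linear independence of the $\chi_a$ implies that the $b_{a,r}$ satisfy (\ref{eqn:vtT}) and (\ref{eqn:vtS}). In particular, $b_{9,1}(132\tau)$ is a holomorphic form of weight $\frac12$ for $\Gamma_1(4\cdot66^2)$, and its exponents are $1$ modulo $132$. Only the Serre--Stark series with $t=1$ contribute to such exponents, so $b_{9,1}=xt_1+yt_{23}$ for some $x,y\in\CC$. No $b_{a,r}$ has a constant term, by (\ref{eqn:vtT}), so (\ref{eqn:vtS}) gives $x+y=0$. Since $\vt_{9,1}=t_{23}-t_1$, we may subtract a multiple of $\Phi$ and assume that $b_{9,1}=0$. Then (\ref{eqn:vtS}) is a linear relation among the ten $b_{a,r}$ with non-zero coefficients. These functions have distinct eigenvalues under $\tau\mapsto\tau+1$, so they all vanish.
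\end{proof}

Let $v$ have order $N$. Taking $z=(c\tau+d)v$ in (\ref{eqn:jac}) we obtain
\begin{gather}\label{eqn:cusp}
(\Phi^v|\gamma)(\tau)=\ex\left(\tfrac32c(c\tau+d)v^2\right)\Phi(\tau,cv\tau+dv)
\end{gather}
for all $\gamma\in\SL_2(\ZZ)$. If $N|c$ then $cv\in Q$, and (\ref{eqn:ell}) reduces this to
\begin{gather}\label{eqn:mult}
\Phi^v|\gamma=\ex\left(-\tfrac32cdv^2\right)\Phi^{dv}=\ex\left(-\frac{3\kappa(v)}N\cdot\frac{cd}N\right)\Phi^{dv}.
\end{gather}
In particular, $F_g$ is a weakly holomorphic modular form of weight $\frac12$ for $\Gamma_1(o(g))$, with a character, for every $3$-regular $g\in E_8(3)$.

\subsection{Poles}\label{sec:res-pol}

Define virtual $E_8$-modules $\breve W_D$ and integers $C(D,\lambda)$ by
\begin{gather}\label{eqn:WD}
\Phi_r(\tau,z)=\sum_{D\equiv r\,(4)}(\ch\breve W_D)(z)\,q^{D/4}=\sum_{D\equiv r\,(4)}\sum_{\lambda\in Q}C(D,\lambda)\ex((\lambda,z))q^{D/4}.
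\end{gather}

\begin{lem}\label{lem:low}
We have $\breve W_D=0$ for $D<-3$, and
\begin{gather*}
\breve W_{-3}={\bf 1},\qquad\breve W_0=\breve W_1={\bf 248},\qquad\breve W_4={\bf 27000}+{\bf 248},\\
\breve W_5={\bf 3875}+{\bf 27000}+{\bf 30380}-{\bf 147250}.
\end{gather*}
\end{lem}

\begin{proof}
The module $X_a$ agrees with the generalized Verma module on its top in degrees less than $4-(\lambda_a,\vp_8)$ above the top. So the first three components of $X_1$ are ${\bf 1}$, ${\bf 248}$ and ${\bf 248}+S^2{\bf 248}$, and the first two of $X_7$ are ${\bf 248}$ and ${\bf 248}^{\otimes2}$. By (\ref{eqn:vir}), the series $\eta\ch M_s$ is $q^{(3s-11)^2/132}$ times $1+O(q)$. The latter factor is $1-q^2+O(q^3)$ for $s=2$, and is $1+O(q^3)$ for $s=3$. Table \ref{tab:W} now gives the claim for $D\le1$, along with
\begin{align*}
\breve W_4&={\bf 248}^{\otimes2}-{\bf 3875}-{\bf 30380}-{\bf 1},\\
\breve W_5&=({\bf 248}+S^2{\bf 248}-{\bf 1})-{\bf 147250}+{\bf 30380}-{\bf 248}.
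\end{align*}
To finish we use $S^2{\bf 248}={\bf 1}+{\bf 3875}+{\bf 27000}$ and $\Lambda^2{\bf 248}={\bf 248}+{\bf 30380}$.
\end{proof}

These five coefficients control the poles of every $\Phi^v$ at every cusp.

\begin{thm}[Optimality from sphere packing]\label{thm:opt}
Let $v$ have order $N$. Suppose that every non-zero $w\in\Alc$ that is equivalent to a multiple of $v$ satisfies
\begin{gather}\label{eqn:balls}
w^2\ge\tfrac12,\qquad\left(w-\tfrac13\vp_8\right)^2\ge\tfrac29,\qquad\left(w-\tfrac13\vp_2\right)^2\ge\tfrac1{18}.
\end{gather}
Then $\Phi^v|\gamma=O(1)$ for $\gamma\notin\Gamma_0(N)$. If $v$ is also rational then $\Phi^v$ is optimal of level $N$ with multiplier $-3\kappa(v)/N$. When $3\nmid N$ the third condition in (\ref{eqn:balls}) may be omitted.
\end{thm}

\begin{proof}
Put $\delta(D,\lambda):=\frac D4-\frac{\lambda^2}6$. Given $(D,\lambda)$, let $\frac13\lambda'$ be the point of $\Alc$ that is equivalent to $-\frac13\lambda$. By (\ref{eqn:ell}) and $\Aut(Q)$-invariance there is a $D'$ such that $C(D',\lambda')=C(D,\lambda)$ and $\delta(D',\lambda')=\delta(D,\lambda)$. The vector $\lambda'$ is one of $0$, $\vp_8$, $\vp_1$, $\vp_7$, $\vp_2$, and these have norms $0$, $2$, $4$, $6$, $8$.

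Suppose that $C(D,\lambda)\ne0$ and $\delta=\delta(D,\lambda)<0$. Then $D'<\frac23\lambda'^2\le\frac{16}3$, so Lemma \ref{lem:low} applies. For $D'\le1$ the weights of $\breve W_{D'}$ have norm at most $2$. Also, $\vp_2$ is not a weight of $\breve W_4$, because the weights of norm $8$ in ${\bf 27000}$ are the doubles of the roots. It follows that $(\lambda',\delta)$ is one of
\begin{gather}\label{eqn:sing}
(0,-\tfrac34),\qquad(\vp_8,-\tfrac13),\qquad(\vp_8,-\tfrac1{12}),\qquad(\vp_2,-\tfrac1{12}).
\end{gather}

Now let $\gamma\notin\Gamma_0(N)$, and let $w\in\Alc$ be equivalent to $cv$, so that $w\ne0$. In the expansion (\ref{eqn:cusp}) the coefficient $C(D,\lambda)$ multiplies $q$ to the power
\[
\tfrac D4+(\lambda,cv)+\tfrac32c^2v^2=\delta(D,\lambda)+\tfrac32\left(cv+\tfrac13\lambda\right)^2\ge\delta(D,\lambda)+\tfrac32\left(w-\tfrac13\lambda'\right)^2,
\]
where we have used (\ref{eqn:dist}). By (\ref{eqn:balls}) and (\ref{eqn:sing}) this is non-negative whenever $C(D,\lambda)\ne0$. So $\Phi^v|\gamma$ is bounded. For rational $v$ the other two conditions for optimality follow from (\ref{eqn:mult}) and Lemma \ref{lem:low}.

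Finally suppose that $3\nmid N$. Then $3w-\vp_2$ is equivalent to a multiple of $v$ that is not in $Q$. The first condition for this multiple gives $(3w-\vp_2)^2\ge\frac12$, by (\ref{eqn:dist}), and this is the third condition for $w$.
\end{proof}

It will be convenient to write the second condition in (\ref{eqn:balls}) as $\epsilon(w)\ge0$, where
\begin{gather}\label{eqn:eps}
\epsilon(w):=\tfrac32\left(w-\tfrac13\vp_8\right)^2-\tfrac13=\tfrac32w^2-(w,\vp_8).
\end{gather}

\subsection{Moonshine}\label{sec:res-mns}

We now bring in the Thompson group. All we need are its power maps \cite{atlas} and its Frame shapes $\prod_bb^{v_b}$ on ${\bf 248}$ \cite[Table 1]{DHR}. By definition, $\prod_b(x^b-1)^{v_b}$ is the characteristic polynomial of $g$.

\begin{pro}\label{pro:Th}
Let $g\in\Th$ be $3$-regular of order $N>1$, and let $w=w(g)$. Then $w$ is rational, and
\begin{gather}
-3\kappa(w)/N\equiv\nu_g\bmod\ZZ,\qquad w^2\ge\tfrac12,\qquad\epsilon(w)\ge0.
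\end{gather}
\end{pro}

\begin{proof}
The $3$-regular classes of $\Th$ are rational, except for the mutually inverse classes 31A and 31B. Since $-w$ is equivalent to $w$, the point $w$ is rational in all cases.

Suppose first that $N\le8$. The centralizer of $\ex(w)$ has dimension $\sum_bv_b$. Running through the solutions to (\ref{eqn:kac}) whose centralizer has this dimension, we obtain the following.
\begin{center}\small
\begin{tabular}{ccccccc}\toprule
$[g]$&Frame shape&$\sum v_b$&root system&$Nw$&$(Nw)^2$&$(Nw,\vp_8)$\\\midrule
2A&$2^{128}/1^8$&120&$D_8$&$\vp_1$&4&2\\
4A&$4^{64}1^8/2^8$&64&$A_7$&$\vp_2$&8&3\\
4B&$4^{64}/2^4$&60&$D_5A_3$&$\vp_6$&12&4\\
5A&$5^{50}/1^2$&48&$A_4^2$&$\vp_5$&20&5\\
7A&$7^{35}1^3$&38&$D_4A_2$&$\vp_1+\vp_6$&28&6\\
8A&$8^{32}2^4/4^4$&32&$A_3^2$&$\vp_1+\vp_5$&40&7\\
8B&$8^{32}/4^2$&30&$A_3A_2A_1^2$&$\vp_4+\vp_8$&44&8\\\bottomrule
\end{tabular}
\end{center}
The solution is unique except for 8A, where there is also $Nw=\vp_3+\vp_7$, of norm $36$, with root system $A_4A_1^2$. This has $\kappa\equiv2\bmod4$. It is excluded because 8A squares to 4A, for which $\kappa=0$. For $N\le8$ all three claims can now be read off from the last two columns.

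Suppose next that $N\ge10$. By (\ref{eqn:kappaodd}), $\kappa(w)$ vanishes modulo the odd part of $N$. The $2$-parts of elements of 10A, 14A, 20A and 28A lie in 2A, 2A, 4B and 4A, respectively. So $\kappa(w)=0$, except that $\kappa(w)=10$ for 20A. This proves the first claim. By (\ref{eqn:eps}) it also shows that
\begin{gather}\label{eqn:disc}
\epsilon(w)\in\tfrac1{N^*}\ZZ,\qquad N^*:=N^*_g.
\end{gather}

For the inequalities we use a form of Kac's ``very strange formula''. Put $\beta:=\sum_bv_b/b$, and sum $\frac12t(1-t)$ over the eigenvalues $\ex(t)$ of $g$ on ${\bf 248}$, taking $0\le t<1$. A factor $x^b-1$ of the characteristic polynomial contributes $\frac1{12}(b-\frac1b)$, and $0\le(\alpha,w)\le1$ for $\alpha>0$. Hence
\[
\frac{248-\beta}{12}=\sum_{\alpha>0}(\alpha,w)\bigl(1-(\alpha,w)\bigr)=2(\rho,w)-30w^2.
\]
Equivalently, $u:=w-\frac1{30}\rho$ satisfies $u^2=\frac\beta{360}$. The values of $\beta$ are as follows.
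\begin{center}\small
\begin{tabular}{c|ccccccc}\toprule
$[g]$&10A&13A&14A&19A&20A&28A&31AB\\\midrule
Frame shape&$\frac{10^{26}1^2}{5^22^2}$&$13^{19}1^1$&$\frac{14^{18}2^2}{7^11^1}$&$19^{13}1^1$&$\frac{20^{13}2^1}{10^14^1}$&$\frac{28^97^14^11^1}{14^12^1}$&$31^8$\\[3pt]
$N^*$&10&13&14&19&40&28&31\\
$N^*\beta$&32&32&16&32&32&32&8\\\bottomrule
\end{tabular}
\end{center}
So $u^2\le\frac4{45N^*}$ in every case. In particular $|u|<0.1$. As $|\frac1{30}\rho|=\sqrt{31/45}>0.82$, we get $w^2>0.72^2>\frac12$.

Finally, $y:=\frac1{30}\rho-\frac13\vp_8$ has $y^2=\frac4{15}$. Therefore
\[
\epsilon(w)=\tfrac32(y+u)^2-\tfrac13\ge\frac1{15}-3|y||u|\ge\frac1{15}-\frac4{\sqrt{75N^*}}>-\frac1{N^*},
\]
where the last step uses $\frac1{15}+\frac1{N^*}\ge\frac4{\sqrt{60N^*}}$. By (\ref{eqn:disc}) we conclude that $\epsilon(w)\ge0$.
\end{proof}

\begin{thm}[The Thompson moonshine module in characteristic three]\label{thm:main}
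The group $\Th$ acts by automorphisms on the VOA $U_{\FF_3}$, and acts compatibly on its supermodules $\WW_{0,\FF_3}$ and $\WW_{1,\FF_3}$. These actions extend to $E_8(3)$. For every $3$-regular $g\in\Th$ the series (\ref{eqn:Fg}) satisfies
\begin{gather}
\breve F^{(-3,1)}_g=2\breve F_g-\tr(g|{\bf 248})\theta,\qquad
\breve F_{{\rm 3C},g}=3\breve F_g-3\tr(g|{\bf 248})\theta.
\end{gather}
\end{thm}

\begin{proof}
The actions are given by Proposition \ref{pro:forms}. The second identity follows from the first by (\ref{eqn:DHR}). So it suffices to show that
\[
\Delta:=2F_g-F^{(-3,1)}_g-\tr(g|{\bf 248})\theta^0
\]
vanishes.

Let $N=o(g)$. We apply Proposition \ref{pro:Th} to the non-trivial powers of $g$, and then use Theorem \ref{thm:opt} and (\ref{eqn:FgPhi}). This shows that $F_g$ is optimal of level $N$ with multiplier $\nu_g$. The same is true of $\frac12F_g^{(-3,1)}$, and the term in $\theta^0$ is absent when $\nu_g\ne0$. So $\Delta$ transforms under $\Gamma_0(N)$ with multiplier $\nu_g$, and is bounded at every cusp. By the Serre--Stark theorem,
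\[
\breve\Delta(\tau)=\sum_{k^2|N^*_g}x_k\theta(k^2\tau)
\]
for some constants $x_k$. Here $k\in\{1,2,4\}$, and $k=4$ occurs only if $N=8$.

Lemma \ref{lem:low} gives $\breve F_g=q^{-3}+\tr(g|{\bf 248})(1+q)+O(q^4)$. Together with (\ref{eqn:HRlow}) this yields $\breve\Delta=O(q^4)$. Thus $x_1=0$ and $x_2+x_4=0$, and we are done unless $N=8$.

If $N=8$ then $ST^{-8}S^{-1}=\left(\begin{smallmatrix}1&0\\8&1\end{smallmatrix}\right)$ multiplies $\Delta$ by $\ex(\nu_g)\ne1$. So $(\Delta|S)(\tau-8)=\ex(\nu_g)(\Delta|S)(\tau)$, and $\Delta|S$ has no constant term. It follows that $\sqrt{2t}\,\breve\Delta(it)\to0$ as $t\to0^+$. On the other hand, $\sqrt{2t}\,\theta(k^2it)\to\frac1k$. So $\frac12x_2+\frac14x_4=0$, and hence $\Delta=0$.
\end{proof}

\begin{rmk}
Brauer characters determine composition factors, so Theorem \ref{thm:main} is a statement about lifts. Let $n_D$ be the number of integers with square $D$. In the Grothendieck group of $\bar\FF_3\Th$-modules, the reduction of $\breve W^{(-3,1)}_D$ is $2\breve W_D-n_D{\bf 248}$, and that of $(\breve W_{\rm 3C})_D$ is $3\breve W_D-3n_D{\bf 248}$.
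\end{rmk}

\begin{rmk}
The map $E_8(\ZZ_3)\to E_8(3)$ is surjective with pro-$3$ kernel. So any subgroup of $\Th$ of order prime to $3$ lifts to $E_8(\ZZ_3)$, and hence to $E_8(\CC)$. For such a subgroup, e.g.\ a Sylow $2$-subgroup, Theorem \ref{thm:main} holds for ordinary supertraces on the complex modules (\ref{eqn:W}).
\end{rmk}

\subsection{Primes}\label{sec:res-pri}

The definition of $\Phi$ makes no reference to the Thompson group. Nonetheless it detects the primes that divide $|\Th|=2^{15}3^{10}5^37^2\cdot13\cdot19\cdot31$.

\begin{pro}\label{pro:primes}
A prime $p$ divides $|\Th|$ if and only if there is a rational $v$ of order $p$ such that $\Phi^v$ is optimal of level $p$.
\end{pro}

\begin{proof}
If $p\ne3$ divides $|\Th|$ then Proposition \ref{pro:Th} and Theorem \ref{thm:opt} supply such a point. For $p=3$ the point $\frac13\vp_7$ is rational, and it satisfies (\ref{eqn:balls}) because $\vp_7^2=6$ and $(\vp_7-\vp_8)^2=(\vp_7-\vp_2)^2=2$.

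Conversely, if $v$ is rational of order $p$ then $\Aut(Q)$ has an element of order divisible by $p-1$. The element orders of $\Aut(Q)$ are $1,\dots,10$, $12$, $14$, $15$, $18$, $20$, $24$ and $30$. So either $p$ divides $|\Th|$, or $p=11$.

Suppose that $p=11$ and that $\Phi^v$ is optimal. Its multiplier is trivial by (\ref{eqn:kappaodd}) and (\ref{eqn:mult}). The Kohnen plus-space of weight $\frac32$ and level $44$ contains a cusp form $\sum_nb(n)q^n=q^3-q^4-\dots$ (see \cite{Gro}). Put $G_r:=\sum_{n\equiv-r\,(4)}b(n)q^{n/4}$. Then $\Phi^v_0G_0+\Phi^v_1G_1$ is a holomorphic form of weight $2$ for $\Gamma_0(11)$. It has constant term $1$ at the infinite cusp, and it vanishes at the other cusp. This contradicts the residue theorem.
\end{proof}

\section{Summary and Outlook}\label{sec:sum}

We have realized Thompson moonshine in characteristic $3$ on an explicit supermodule for a VOA (see Theorem \ref{thm:main}). The group acts because it lies in $E_8(3)$. The series are modular because the level three characters of $E_8$ pair with those of a minimal model (see Theorem \ref{thm:jac}). They are optimal because the $3$-regular elements of $\Th$ avoid the balls (\ref{eqn:balls}). Three problems remain.

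The first is to lift the construction, together with the action of $\Th$, to characteristic zero. The Thompson VOA of \cite{BHLLR} has the same central charge as $X_1$, and is a natural substitute for it in (\ref{eqn:W}). We do not know of any construction that yields the series of \cite{HR} on all the $3$-singular classes.

The second is to find the Borcherds--Kac--Moody algebra that is anticipated in \cite{DHR}. By the results of op.\ cit.\ and \cite{GL}, Borcherds products carry the series $\breve F_g-\tr(g|{\bf 248})\theta$ to the Brauer characters of the level one vertex algebra of type $E_8$ over $\FF_3$. It would be interesting to obtain this passage from level three to level one from a quantization functor.

The third is to treat the other cases of penumbral moonshine. For example, the group attached to the lambdency $(-4,2+2)$ is ${}^2F_4(2)$, and our results suggest looking for its module among the integrable modules for affine $F_4$ in characteristic $2$.

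\end{document}
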